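\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\oo}{\overline\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A short construction of concentrating solutions]{A short construction of concentrating solutions for an anisotropic planar Neumann problem with Hardy--H\'enon weight and large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Y.~Zhang's existence theorems for the equation
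$-\nabla\cdot(a\nabla u)+au=a|x-q|^{2\alpha}u^p$ in a smooth bounded planar domain, with Neumann boundary condition and $p$ large. There is always a positive solution with one spike at $q$. If $q$ is a strict local maximum point of $a$, there are solutions with any number of further spikes converging to $q$. When $q$ is on the boundary, one can prescribe how many of them are interior. The proof also shows that the hypothesis $\partial_\nu a(q)=0$ of the boundary case can be dropped, and that the spikes are separated by at least a constant multiple of $1/p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and outer unit normal $\nu$. We are concerned with the problem
\begin{equation}\label{main}
\begin{cases}
-\nabla\cdot(a(x)\nabla u)+a(x)u=a(x)|x-q|^{2\alpha}u^p,\quad u>0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\po,
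\end{cases}
\end{equation}
for large $p$. Here $a$ is smooth and positive on $\oo$, $q\in\oo$, and $\alpha\in(-1,\infty)\setminus\{0,1,2,\dots\}$.

For $\alpha=0$ and constant $a$, this is the Lin--Ni--Takagi equation \cite{LNT} for steady states of a chemotaxis model. Musso and Wei \cite{MW} found planar solutions of that equation with interior and boundary spikes as $p\to\infty$. The corresponding Dirichlet problem was treated in \cite{EMP}, and with a H\'enon weight in \cite{EPW}. A nonconstant coefficient $a$ appears when a higher-dimensional problem is reduced by rotational symmetry, and it allows several spikes to converge to one point. We refer to \cite{WYZ,AP} for exponential nonlinearities and to \cite{Z1} for \eqref{main} with $\alpha=0$. Zhang \cite{Z2} proved that such clusters form around the singular source $q$. The purpose of this paper is to give a simpler proof of his theorems.

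The statements need some notation. Put $\Delta_a=\Delta+\nabla\log a\cdot\nabla$, and let $G(\cdot,x')$ be the Neumann Green's function of $-\Delta_a+1$ with pole $x'\in\oo$. Its regular part is
\begin{equation}\label{H}
H(x,x')=G(x,x')+\begin{cases}\frac1{2\pi}\log|x-x'|,&x'\in\Omega,\\[1mm]
\frac1{\pi}\log|x-x'|,&x'\in\po.\end{cases}
\end{equation}
Set $\varepsilon=e^{-p/4}$ and $\gamma=p^{p/(p-1)}\varepsilon^{2/(p-1)}$. Given distinct points $\xi_0=q,\xi_1,\dots,\xi_m$ of $\oo$, let
\[
\beta_0=1+\alpha,\quad \varrho_0=1,\qquad \beta_i=1,\quad\varrho_i=|\xi_i-q|^{2\alpha}\quad(i\ge1).
\]
Let $\theta_i=2\pi$ if $\xi_i\in\Omega$ and $\theta_i=\pi$ if $\xi_i\in\po$, and put $c_i=4\theta_i\beta_i$.

We say that a family $u_p$ \emph{has spikes at $\xi_0,\dots,\xi_m$} (the points may depend on $p$) if the following holds. There are numbers $\mu_i$ with $1/C<\mu_i<Cp^C$, for some $C$ independent of $p$, such that
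\begin{equation}\label{expansion}
u_p(x)=\sum_{i=0}^m\frac1{\gamma(\varrho_i\mu_i^2)^{1/(p-1)}}
\left[\log\frac1{(\varepsilon^2\mu_i^2+|x-\xi_i|^{2\beta_i})^2}+c_iH(x,\xi_i)\right]+O\Big(\frac1p\Big)
\end{equation}
uniformly on $\oo$, and, as $p\to\infty$,
\begin{equation}\label{heights}
u_p(\xi_i)\to\sqrt e,\qquad \max_{\oo}u_p\to\sqrt e,\qquad u_p\to0\ \text{ uniformly on compact subsets of }\oo\setminus\{q\}.
\end{equation}
In particular, the supremum of $u_p$ over a disc centred at $\xi_i$ tends to $\sqrt e$, however its radius depends on $p$.

\begin{theorem}\label{T1}
Let $q\in\Omega$ be a strict local maximum point of $a$, and let $m\ge1$. For all large $p$, problem \eqref{main} has a solution $u_p$ with spikes at $\xi_0=q$ and at points $\xi_1,\dots,\xi_m\in\Omega$ such that
\begin{equation}\label{separation}
\xi_i\to q,\qquad |\xi_i-\xi_j|\ge\frac1{Cp}\quad(0\le i<j\le m).
\end{equation}
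Moreover, $p\,a|x-q|^{2\alpha}u_p^{p+1}\rightharpoonup8\pi e(m+1+\alpha)a(q)\delta_q$ as measures on $\oo$.
\end{theorem}

\begin{theorem}\label{T2}
Let $q\in\po$ be a strict local maximum point of $a$ on $\oo$, and let $m\ge1$ and $0\le l\le m$. For all large $p$, problem \eqref{main} has a solution $u_p$ with spikes at $\xi_0=q$, at $\xi_1,\dots,\xi_l\in\Omega$ and at $\xi_{l+1},\dots,\xi_m\in\po$. These points satisfy \eqref{separation}, and $\dist(\xi_i,\po)\ge1/(Cp)$ for $1\le i\le l$. Moreover, $p\,a|x-q|^{2\alpha}u_p^{p+1}\rightharpoonup4\pi e(m+l+1+\alpha)a(q)\delta_q$.
\end{theorem}

For $m=0$ no condition on the position of $q$ is needed.

\begin{theorem}\label{T3}
Let $q\in\oo$. For all large $p$, problem \eqref{main} has a solution $u_p$ with a single spike at $q$, with $1/C<\mu_0<C$ and $p\,a|x-q|^{2\alpha}u_p^{p+1}\rightharpoonup e\,c_0a(q)\delta_q$.
\end{theorem}

These statements contain Theorems 1.1--1.4 of \cite{Z2}. In that paper the boundary case assumes in addition that $\partial_\nu a(q)=0$, and the remainder in \eqref{expansion} is $o(1)$ away from the spikes. The lower bound for the distances there is $p^{-2(m+1+\alpha)^2}$, which is smaller than ours because $m+1+\alpha>1$.

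Like \cite{Z2}, we use a Lyapunov--Schmidt reduction. Three choices make it short.

\begin{enumerate}
\item The proof in \cite{Z2} starts from Liouville bubbles with two correction terms. The resulting error is of order $p^{-4}$, and a precise bound for the inverse of the linearized operator is obtained from a barrier and a long study of modified test functions. We start from the exact radial solution of the Lane--Emden equation. The error is then smaller than every power of $1/p$, so \emph{any} polynomial bound for the inverse suffices. One compactness argument gives such a bound.
\item Our side conditions say that $\xi_i$ is a critical point of a fixed mollification of $u$. They do not involve the approximate solution. Hence we never differentiate that solution, its scales or the Robin function with respect to the points.
\item After a conformal flattening and a reflection, the reduced energy is given in all cases by one formula, in which every logarithmic interaction has the same sign. A comparison with a nearby configuration then excludes all collisions at once.
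\end{enumerate}

The use of exact radial profiles is not new. Guo and Pu \cite{GP} project such profiles and match them to the Green's function, in order to construct separated peaks for the Dirichlet Lane--Emden system with large exponents. An earlier instance, for vortex desingularization, is \cite{CLW}. Weighted sup-norms and blow-up arguments for the linear theory come from \cite{DKM,EMP}, and testing against projected kernel elements is in the spirit of \cite{EGP}. Conformal coordinates are used for Neumann spikes in \cite{ABH}, for example. Finding clusters by maximizing the reduced energy follows \cite{WYZ,Z1,Z2}. No result of these papers is used below. We rely only on standard linear elliptic theory and on the boundary regularity of conformal maps.

Section 2 constructs the approximate solution, and Section 3 corrects it up to finitely many Lagrange multipliers. Section 4 reduces the problem to a function of the points and expands that function. Section 5 proves the theorems. Three elementary lemmas are proved in the appendices.

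\section{Approximating solutions}

We treat the three theorems together. Thus $m\ge0$, and $l=m$ if $q\in\Omega$. The exponent $p$ is always large, and constants are independent of $p$ and of the points $\xi_i$. A quantity is \emph{negligible} if it is $O(p^{-N})$ for every $N$, uniformly in the points $\xi_i$ and in the space variable. We write $X\approx Y$ if $X-Y$ is negligible; this relation survives multiplication by any fixed power of $p$. We write $X\asymp Y$ if $1/C\le X/Y\le C$.

\subsection*{Coordinates}
If $q\in\Omega$, let $\Psi(x)=x+q$. If $q\in\po$, let $\Gamma$ be the component of $\po$ through $q$. Let $\Psi$ be a conformal map onto the component of $(\mathbb C\cup\{\infty\})\setminus\Gamma$ containing $\Omega$, defined on a smooth bounded Jordan domain that coincides with $\{x_2>0\}$ near $0$. By the Kellogg--Warschawski theorem \cite[Chapter 3]{P}, a conformal map between Jordan domains with $C^\infty$ boundaries extends to a $C^\infty$ diffeomorphism of their closures. We may arrange that $\Psi(0)=q$.

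We pull back $\Omega,a,u,G$ by $\Psi$ and keep their names. Then $q=0$, and \eqref{main} becomes
\begin{equation}\label{flat}
Lu:=-\Delta_au+bu=Ku^p\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\po.
\end{equation}
Here $b=|\Psi'|^2$ and $K=k(x)|x|^{2\alpha}$, where $k=b\,|(\Psi(x)-\Psi(0))/x|^{2\alpha}$ is positive and Lipschitz on $\oo$. The function $G$ is now the Green's function of $L$, and we define $H$ from it by \eqref{H}. Fix $d\in(0,1/4)$ such that $\Omega\cap B(0,4d)$ is the whole disc if $q\in\Omega$, and its upper half if $q\in\po$.

Let $\cG g=\int_\Omega G(\cdot,x')g(x')\,dx'$. The kernel $G$ is positive, and $\cG$ maps $L^\sigma(\Omega)$ boundedly into $W^{2,\sigma}(\Omega)$, hence compactly into $C(\oo)\cap H^1(\Omega)$, for $1<\sigma<\infty$. Also
\begin{equation}\label{symmetry}
\int_\Omega a\,g\,\cG h=\int_\Omega a\,h\,\cG g.
\end{equation}
Write $\bar x=(x_1,-x_2)$. By Lemma \ref{green},
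\begin{equation}\label{GLR}
G=\Lambda+R,\qquad
\Lambda(x,x')=-\frac1{2\pi}\begin{cases}\log|x-x'|,&q\in\Omega,\\ \log|x-x'|+\log|x-\bar x'|,&q\in\po,\end{cases}
\end{equation}
where $R$ is H\"older continuous on $\{(x,x')\in\oo\times\oo:|x'|\le2d\}$.

\subsection*{Configurations}
Let $\xi_0=0$, $\xi_1,\dots,\xi_l\in\Omega$ and $\xi_{l+1},\dots,\xi_m\in\po$, with $|\xi_i|\le d$. We regard $\xi=(\xi_1,\dots,\xi_m)$ as a point of $\R^{m+l}$. Its coordinates $\xi_{in}$ are indexed by
\[
I=\{(i,1):1\le i\le m\}\cup\{(i,2):1\le i\le l\}.
\]
Let $S(\xi)$ be the list $\xi_0,\dots,\xi_m$, followed by $\bar\xi_1,\dots,\bar\xi_l$ if $q\in\po$. Let $\cO_p$ be the compact set of those $\xi$ for which the entries of $S(\xi)$ are at mutual distance at least $p^{-2}$. For $\xi\in\cO_p$ put
\[
D_i(\xi)=\prod_{\zeta\in S(\xi),\ \zeta\ne\xi_i}|\xi_i-\zeta|\in[p^{-C},1],\qquad 0\le i\le m.
\]

Set $\rho=e^{-\sqrt p}$, which is negligible, and let
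\[
B_i=\oo\cap B(\xi_i,\rho),\qquad \Omega_0=\oo\setminus\textstyle\bigcup_iB_i.
\]
The $B_i$ are disjoint discs or half-discs. By \eqref{GLR}, for $i\ne j$,
\begin{equation}\label{Gfacts}
\begin{gathered}
H(x,\xi_i)\approx H(\xi_i,\xi_i)\quad\text{and}\quad G(x,\xi_j)\approx G(\xi_i,\xi_j)=O(\log p)\quad\text{on }B_i,\\
H(x,\xi_j)=O(\log p)\ \text{ on }\oo,\qquad G(x,\xi_j)=O(\sqrt p)\ \text{ off }B_j.
\end{gathered}
\end{equation}

\subsection*{The profile}
Let $v=v_p$ solve
\begin{equation}\label{ode}
(sv')'=-8s\,w_+^p\quad(s>0),\qquad w=1+\frac vp,\qquad v(0)=v'(0)=0.
\end{equation}
The following facts are proved in Appendix B.

\begin{lemma}\label{profile}
We have $v\le0$, and $v(|y|)\to-2\log(1+|y|^2)$ in $C^2_{\rm loc}(\R^2)$ as $p\to\infty$. Moreover,
\begin{equation}\label{decay}
(w(s)+2/p)_+^{p-2}\le C(1+s)^{-3}\qquad(s\ge0),
\end{equation}
and there are numbers $M=4+O(1/p)$ and $A=O(1)$ such that
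\begin{equation}\label{far}
sv'(s)=-M+O(1/s),\qquad v(s)=A-M\log s+O(1/s)\qquad(s\ge1).
\end{equation}
\end{lemma}

For $0\le j\le m$ and $y\in\R^2$, define $v_j(y)=v(|y|^{\beta_j})$, $w_j=1+v_j/p$, and
\[
f_j=8\beta_j^2|y|^{2\beta_j-2}(w_j)_+^p,\qquad
V_j=8\beta_j^2|y|^{2\beta_j-2}(w_j)_+^{p-1},\qquad
\omega_j=\frac{|y|^{2\beta_j-2}}{(1+|y|^{\beta_j})^3}.
\]
Then $-\Delta v_j=f_j$ in $\mathcal D'(\R^2)$, and $f_j,V_j\le C\omega_j$. We fix $\sigma>1$ with $\sigma\alpha>-1$, so that $\omega_j\in L^\sigma_{\rm loc}$.

\subsection*{Potentials}
Call a measurable function $g$ on $\R^2$ \emph{$j$-admissible} if $|g|\le C\omega_j$ and, in case $\xi_j\in\po$, $g$ is even in $y_2$. For such $g$ put
\[
\langle g\rangle=\frac1{2\pi}\int_{\R^2}g,\qquad \cN g(y)=-\frac1{2\pi}\int_{\R^2}\log|y-y'|\,g(y')\,dy'.
\]
Since $\omega_j\le|y|^{-2-\beta_j}$, we have
\begin{equation}\label{tail}
\int_{|y'|>T}\big(1+\big|\log|y-y'|\big|\big)\,\omega_j(y')\,dy'\le CT^{-\beta_j}\log(T+|y|)\qquad(T\ge2).
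\end{equation}
The function $\cN g$ is continuous, with a uniform bound on $\{|y|\le4\}$. For $|y|\ge4$, use \eqref{tail} with $T=|y|^{1/2}$, together with $\log|y-y'|=\log|y|+O(|y|^{-1/2})$ for $|y'|\le T$. This gives
\begin{equation}\label{Nfar}
\cN g(y)=-\langle g\rangle\log|y|+O(|y|^{-\vartheta}),\qquad \vartheta=\tfrac13\min\{1,1+\alpha\}.
\end{equation}
An entire harmonic function of logarithmic growth is constant. Therefore
\begin{equation}\label{liouville}
-\Delta\psi=g,\quad \psi=\psi^\infty-M'\log|y|+o(1)\ \text{ at infinity}
\quad\Longrightarrow\quad\langle g\rangle=M',\quad\cN g=\psi-\psi^\infty.
\end{equation}
In particular, $\langle f_j\rangle=\beta_jM$ and $\cN f_j=v_j-A$.

Given numbers $\mu_j$ with $|\log\mu_j|\le\log^2p$, define
\[
\delta_j=(\varepsilon\mu_j)^{1/\beta_j},\qquad z_j=z_j(x)=\frac{x-\xi_j}{\delta_j},\qquad [g]_j(x)=\delta_j^{-2}g(z_j)\one_{B_j}(x).
\]
Note that $\delta_j/\rho$ is negligible. The next lemma is used both for the approximate solution and for the linear theory.

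\begin{lemma}\label{projection}
If $g$ is $j$-admissible, then
\begin{equation}\label{proj}
\cG[g]_j(x)\approx\cN g(z_j)+\langle g\rangle\Big(\log\frac1{\delta_j}+\theta_jH(x,\xi_j)\Big)\qquad\text{on }\oo.
\end{equation}
In particular, $\cG[g]_j\approx\langle g\rangle\theta_jG(\cdot,\xi_j)$ off $B_j$.
\end{lemma}

\begin{proof}
For $x'\in B_j$ write $G=\Lambda_j+H_j$, where $\Lambda_j(x,x')=-\frac1{2\pi}\log|x-x'|$ if $\xi_j\in\Omega$, and $\Lambda_j=\Lambda$ if $\xi_j\in\po$. Then $H_j$ is either $R$ or $R-\frac1{2\pi}\log|x-\bar x'|$, and in the second case $|x-\bar x'|\ge p^{-2}/4$. Hence $H_j(x,x')\approx H_j(x,\xi_j)=H(x,\xi_j)$. As $g$ is even when $B_j$ is a half-disc, we obtain in all cases
\[
\cG[g]_j(x)\approx\frac1{2\pi}\int_{|y'|<\rho/\delta_j}\Big(-\log\big(\delta_j|z_j-y'|\big)+\theta_jH(x,\xi_j)\Big)g(y')\,dy'.
\]
By \eqref{tail}, extending the integral to $\R^2$ causes a negligible error. This proves \eqref{proj}. Off $B_j$ we have $|z_j|\ge\rho/\delta_j$, and the last assertion follows from \eqref{Nfar}.
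\end{proof}

\subsection*{The approximate solution}
Let $k_0=k(0)$, and $k_i=K(\xi_i)$ for $i\ge1$. We choose heights $t_i$ and scales $\mu_i$ by the equations
\begin{gather}
t_i=\Big(\frac{8\beta_i^2}{p\,k_i\varepsilon^2\mu_i^2}\Big)^{1/(p-1)},\label{t}\\
4\log\mu_i=p-\frac{4(p+A)}M+c_iH(\xi_i,\xi_i)+\sum_{j\ne i}\frac{t_j}{t_i}c_jG(\xi_i,\xi_j).\label{match}
\end{gather}

\begin{lemma}\label{parameters}
For $\xi\in\cO_p$, this system has a unique solution with $|\log\mu_i|\le\log^2p$ for all $i$. It depends continuously on $\xi$ and satisfies
\begin{equation}\label{mut}
\varrho_i\mu_i^2\asymp D_i^{-2},\qquad \frac1C\le\mu_i\le p^C,\qquad
t_i^2=e\,p^{-2/p}\Big(1+\frac4p\log D_i+O\Big(\frac1p\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{profile}, $p-4(p+A)/M=O(1)$. On the cube $|\log\mu_i|\le\log^2p$, the ratios $t_j/t_i$ are $1+O(p^{-1}\log^2p)$, and their derivatives in the variables $\log\mu_i$ are $O(1/p)$. By \eqref{Gfacts}, the right side of \eqref{match} is thus $O(\log p)$, with derivatives $O(p^{-1}\log p)$. The contraction principle gives existence, uniqueness and continuity.

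Replacing $t_j/t_i$ by $1$ changes \eqref{match} by $o(1)$. Inserting \eqref{GLR}, we find
\[
\mu_0\asymp D_0^{-1},\qquad\mu_i\asymp|\xi_i|^{-\alpha}D_i^{-1}\quad(i\ge1).
\]
For $i\ge1$, the product $D_i$ contains the factor $|\xi_i|$, and $\alpha>-1$. This gives the first two assertions of \eqref{mut}. The third follows from \eqref{t}, since $k_i\asymp\varrho_i$.
\end{proof}

With these parameters define
\[
f=\sum_{j=0}^m\frac{t_j}p[f_j]_j,\qquad U=\cG f,\qquad W=\sum_{j=0}^m[V_j]_j.
\]
For fixed $p$, the function $f\in L^\sigma$ depends continuously on $\xi$, and hence so does $U\in C(\oo)$. By Lemma \ref{projection},
\begin{equation}\label{Uglobal}
U(x)\approx\sum_{j=0}^m\frac{t_j}p\Big(v_j(z_j)-A-M\log(\varepsilon\mu_j)+\frac M4c_jH(x,\xi_j)\Big).
\end{equation}
We measure errors in the norm
\[
\|h\|_*=\sup_\Omega\frac{|h|}\omega,\qquad \omega=\one_{\Omega_0}+\sum_{j=0}^m[\omega_j]_j.
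\]
Note that $\|h\|_{L^1}\le C\|h\|_*$, and that $h\in L^\sigma$ if $\|h\|_*<\infty$.

\begin{proposition}\label{error}
We have
\begin{equation}\label{Ulocal}
U\approx t_iw_i(z_i)\ \text{ on }B_i,\qquad U=O(p^{-1/2})\ \text{ on }\Omega_0.
\end{equation}
Moreover, $\|KU_+^p-f\|_*\approx0$, and for $\|\phi\|_\infty\le1/p$,
\begin{equation}\label{Wclose}
\|pK(U+\phi)_+^{p-1}-W\|_*\le Cp\|\phi\|_\infty+\text{a negligible term}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{projection}, \eqref{Gfacts} and \eqref{match}, on $B_i$ we have
\[
\frac p{t_i}U\approx v_i(z_i)-A+\frac M4\Big(p-4\log\mu_i+c_iH(\xi_i,\xi_i)+\sum_{j\ne i}\frac{t_j}{t_i}c_jG(\xi_i,\xi_j)\Big)=v_i(z_i)+p.
\]
On $\Omega_0$ we have $U\approx\frac M{4p}\sum_jt_jc_jG(\cdot,\xi_j)=O(p^{-1/2})$. This proves \eqref{Ulocal}.

On $B_i$ put $K_i=k_i|x-\xi_i|^{2\beta_i-2}$, so that $K/K_i\approx1$. Equation \eqref{t} says that $pK_it_i^{p-1}=8\beta_i^2\delta_i^{-2}|z_i|^{2\beta_i-2}$. Since $1\le t_i\le2$, it follows from this and \eqref{decay} that on $B_i$
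\[
K_i(t_iw_i)_+^p=f,\qquad pK_i(t_iw_i)_+^{p-1}=W,\qquad pK_i(t_iw_i+2/p)_+^{p-2}\le C\omega,
\]
where $w_i=w_i(z_i)$. The mean value theorem and \eqref{Ulocal} now give both estimates on $B_i$. On $\Omega_0$ we have $f=W=0$ and $K\le C\rho^{-2}$, and $\rho^{-2}(Cp^{-1/2})^{p-1}$ is negligible.
\end{proof}

\section{The linearized problem and the nonlinear problem}

Fix a smooth radial function $\eta\ge0$, supported in the unit disc, with $\int\eta=1$. Let $r=\varepsilon/p$, and for $(i,n)\in I$ put
\[
Y_{in}(x)=r^{-2}(\partial_n\eta)\Big(\frac{x-\xi_i}r\Big),\qquad \ell_{in}(u)=\int_\Omega Y_{in}u.
\]
The radius $r$ does not depend on $\xi$. By \eqref{mut}, $p^{-C}\le r/\delta_i\le C/p$. Hence $Y_{in}$ is supported in $B_i$, with $\|Y_{in}\|_{L^1}\le C$ and $\|Y_{in}\|_*\le p^C$. The functional $\ell_{in}$ vanishes on functions that are radial about $\xi_i$.

Let $\psi\in C^1(\R^2)$, even in $y_2$ if $\xi_i\in\po$. An integration by parts gives
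\begin{equation}\label{ell}
\ell_{in}(\psi(z_i))=-\kappa_i\int_{\R^2}\eta(y)\,\partial_n\psi\Big(\frac{ry}{\delta_i}\Big)dy,\qquad
\kappa_i=\frac{\theta_i}{2\pi}\frac r{\delta_i}\ge p^{-C}.
\end{equation}
In particular, by Lemma \ref{profile}, for $(i,n),(i,n')\in I$,
\begin{equation}\label{hessian}
\ell_{in'}\big((\partial_nv_i)(z_i)\big)=\kappa_i\big(4\cdot\one_{n=n'}+o(1)\big).
\end{equation}

For $\lambda\in\R^I$ write $\lambda\cdot Y=\sum_I\lambda_{in}Y_{in}$. Given $h$ with $\|h\|_*<\infty$ and $\tau\in\R^I$, we look for $(\phi,\lambda)\in C(\oo)\times\R^I$ such that
\begin{equation}\label{linear}
\phi=\cG\big(W\phi+h+a^{-1}\lambda\cdot Y\big),\qquad \ell(\phi)=\tau.
\end{equation}

\begin{proposition}\label{invert}
There is $N>0$ such that, for all large $p$ and all $\xi\in\cO_p$, problem \eqref{linear} has a unique solution, and
\[
\|\phi\|_\infty+|\lambda|\le p^N\big(\|h\|_*+|\tau|\big).
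\]
\end{proposition}

\begin{proof}
The operator in \eqref{linear} is a compact perturbation of the identity of $C(\oo)\times\R^I$. By the Fredholm alternative it suffices to prove the estimate. If it fails, then for each integer $N$ there are $p\ge N$, $\xi\in\cO_p$ and a solution with
\begin{equation}\label{normal}
\|\phi\|_\infty+|\lambda|=1,\qquad \|h\|_*+|\tau|\le p^{-N}.
\end{equation}
We argue along this sequence, on which $\|h\|_*$ and $\tau$ are negligible. Put $g=W\phi+h+a^{-1}\lambda\cdot Y$, so that $\phi=\cG g$ and $\|g\|_{L^1}\le C$.

Suppose that $-\Delta Z=V_iZ$ in $\R^2$, that $V_iZ$ is $i$-admissible, and that $\widehat Z=Z(z_i)\one_{B_i}$ is uniformly bounded. Put $\widetilde Z=\cG[V_iZ]_i=\cG(W\widehat Z)$. By \eqref{symmetry}, $\int ag\widetilde Z=\int a\phi W\widehat Z$. Subtracting $\int ag\widehat Z$, we obtain
\begin{equation}\label{test}
\int_\Omega a\,g\,(\widetilde Z-\widehat Z)\approx-\sum_{n':(i,n')\in I}\lambda_{in'}\ell_{in'}(\widehat Z).
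\end{equation}
We apply this to the derivatives of the profile under translations and under dilations.

\smallskip
\noindent\textbf{Step 1: the multipliers are negligible.}
Take $Z=\partial_nv_i$ with $(i,n)\in I$. Then $|Z|\le C/(1+|y|)$, so \eqref{liouville} gives $\langle V_iZ\rangle=0$ and $\cN(V_iZ)=Z$. By Lemma \ref{projection}, $\widetilde Z\approx Z(z_i)\approx\widehat Z$. The left side of \eqref{test} is thus negligible, and \eqref{hessian} gives $\lambda\approx0$.

It follows that $\|g-W\phi\|_*\approx0$, and in particular $g\approx0$ on $\Omega_0$. Write $g\one_{B_j}=[g_j]_j$, where $g_j$ is $j$-admissible and vanishes for $|y|\ge\rho/\delta_j$.

\smallskip
\noindent\textbf{Step 2: the masses $\langle g_j\rangle$ are negligible.}
Let $0\le i\le m$. For every $t>0$, the function $t\,w_i(t^{(p-1)/(2\beta_i)}y)$ solves the same equation as $w_i$. Its derivative at $t=1$,
\[
Z(y)=w(s)+\frac{p-1}{2p}\,sv'(s),\qquad s=|y|^{\beta_i},
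\]
therefore solves $-\Delta Z=V_iZ$. By Lemma \ref{profile}, $Z$ is uniformly bounded on the support of $V_i$ and on $\{|y|\le\rho/\delta_i\}$, and at infinity
\[
Z=Z^\infty-\frac{\beta_iM}p\log|y|+o(1),\qquad Z^\infty=1+\frac Ap-\frac{(p-1)M}{2p}=-1+O\Big(\frac1p\Big).
\]
We apply \eqref{liouville}, Lemma \ref{projection} and \eqref{Gfacts}. On $B_i$ they give
\[
\widetilde Z-\widehat Z\approx-Z^\infty+\frac Mp\Big(\frac p4-\log\mu_i+\beta_i\theta_iH(\xi_i,\xi_i)\Big)=2+o(1).
\]
On $B_j$ with $j\ne i$ they give $\widetilde Z\approx\frac{\beta_iM}p\theta_iG(\xi_j,\xi_i)=o(1)$. In both cases the approximating quantity is independent of $x$. On $\Omega_0$ the function $\widetilde Z$ is bounded. Since $a\approx a(\xi_j)$ on $B_j$ and $\int_{B_j}g=\theta_j\langle g_j\rangle$, relation \eqref{test} becomes
\[
\sum_{j=0}^m\big(2\cdot\one_{i=j}+o(1)\big)\,a(\xi_j)\theta_j\langle g_j\rangle\approx0,\qquad 0\le i\le m.
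\]
Hence $\langle g_j\rangle\approx0$ for all $j$.

\smallskip
\noindent\textbf{Step 3: passage to the limit.}
Let $\psi_j=\cN g_j$. By Step 2 and Lemma \ref{projection}, $\phi\approx\sum_j\psi_j(z_j)$. By \eqref{Nfar},
\begin{equation}\label{psidecay}
|\psi_j(y)|\le C(1+|y|)^{-\vartheta}+|\langle g_j\rangle|\log(2+|y|),
\end{equation}
and the last term is negligible for $y=z_j(x)$, $x\in\oo$. Consequently $\phi\approx0$ on $\Omega_0$ and $\phi\approx\psi_i(z_i)$ on $B_i$. It follows that
\[
-\Delta\psi_i=V_i\psi_i+o(1)\,\omega_i\qquad\text{for }|y|<\rho/\delta_i.
\]
By elliptic estimates, a subsequence of $\psi_i$ converges locally uniformly to some $\psi$. For $i\ge1$ the convergence holds in $C^1_{\rm loc}$, because $\omega_i$ is bounded. The limit tends to zero at infinity by \eqref{psidecay}, is even in $y_2$ if $\xi_i\in\po$, and solves
\[
\Delta\psi+\frac{8\beta_i^2|y|^{2\beta_i-2}}{(1+|y|^{2\beta_i})^2}\psi=0.
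\]
If $i=0$, Lemma \ref{kernel} gives $\psi=0$. If $i\ge1$, it gives $\psi=\mathbf b\cdot y/(1+|y|^2)$, and $\mathbf b_2=0$ when $\xi_i\in\po$. For $(i,n)\in I$, formula \eqref{ell} yields
\[
0\approx\tau_{in}=\ell_{in}(\phi)\approx-\kappa_i\big(\mathbf b_n+o(1)\big).
\]
Since $\kappa_i\ge p^{-C}$, we get $\mathbf b=0$.

Thus every $\psi_i$ tends to zero locally uniformly, and \eqref{psidecay} implies $\|\phi\|_\infty\to0$. Together with Step 1, this contradicts \eqref{normal}.
\end{proof}

We turn to the nonlinear problem
\begin{equation}\label{nonlinear}
u=\cG\big(Ku_+^p+a^{-1}\lambda\cdot Y\big),\qquad \ell(u)=0.
\end{equation}
Neither $U$ nor the parameters $\mu_i,t_i$ appear in it.

\begin{proposition}\label{solve}
For all large $p$ and all $\xi\in\cO_p$, problem \eqref{nonlinear} has a unique solution $(u_\xi,\lambda_\xi)$ with $\|u_\xi-U\|_\infty\le p^{-N-2}$. It satisfies
\begin{equation}\label{close}
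u_\xi\approx U,\qquad \|K(u_\xi)_+^p-f\|_*\approx0.
\end{equation}
The map $\xi\mapsto u_\xi\in C(\oo)\cap H^1(\Omega)$ is continuous on $\cO_p$ and of class $C^1$ in its interior.
\end{proposition}

\begin{proof}
With $u=U+\phi$, problem \eqref{nonlinear} is \eqref{linear} with the data
\[
h=h(\phi)=K(U+\phi)_+^p-f-W\phi,\qquad\tau=-\ell(U).
\]
By Proposition \ref{error}, $\|h(0)\|_*\approx0$. Also $\tau\approx0$, by \eqref{Ulocal} and the radial symmetry of $w_i$. By \eqref{Wclose}, $h$ has Lipschitz constant at most $Cp^{-N-1}$ on the ball $\|\phi\|_\infty\le p^{-N-2}$. Solving \eqref{linear} with these data therefore defines a map on this ball that has Lipschitz constant at most $C/p$ and a negligible value at $0$. The contraction principle gives existence, uniqueness and \eqref{close}.

Now fix $p$. The system \eqref{nonlinear} is of class $C^1$ in $(u,\lambda,\xi)\in C(\oo)\times\R^I\times\R^{m+l}$. Its derivative in $(u,\lambda)$ at $(u_\xi,\lambda_\xi)$ is a compact perturbation of the identity. An element of the kernel solves \eqref{linear} with $h=(pK(u_\xi)_+^{p-1}-W)\phi$ and $\tau=0$, so it vanishes by \eqref{Wclose} and Proposition \ref{invert}. The implicit function theorem gives a local $C^1$ branch of solutions. Since $U$ is continuous in $\xi$, this branch stays in the ball of uniqueness, and so it coincides with $u_\xi$ on $\cO_p$. The regularity in $H^1$ follows from \eqref{nonlinear}.
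\end{proof}

\section{Variational reduction}

Define
\[
J(u)=\frac12\int_\Omega a\big(|\nabla u|^2+bu^2\big)-\frac1{p+1}\int_\Omega aKu_+^{p+1},\qquad F_p(\xi)=J(u_\xi).
\]
The first equation in \eqref{nonlinear} says that
\begin{equation}\label{lagrange}
J'(u_\xi)=\sum_I\lambda_{in}\ell_{in},\qquad\lambda=\lambda_\xi.
\end{equation}

\begin{proposition}\label{natural}
If $p$ is large and $\xi$ is an interior point of $\cO_p$ with $\nabla F_p(\xi)=0$, then $\lambda_\xi=0$.
\end{proposition}

\begin{proof}
Differentiate the identity $\ell(u_\xi)=0$ with respect to $\xi_{in}$. Since $Y_{jn'}$ depends only on $x-\xi_j$, we obtain from \eqref{lagrange}
\[
0=\frac{\partial F_p}{\partial\xi_{in}}=\sum_{n':(i,n')\in I}\lambda_{in'}\int_\Omega u_\xi\,\partial_nY_{in'}.
\]
We have $\|r\,\partial_nY_{in'}\|_{L^1}\le C$ and $u_\xi\approx t_iw_i(z_i)$ on $B_i$. Integrating by parts (in the tangential direction if $\xi_i\in\po$) and using \eqref{hessian}, we find
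\[
r\int_\Omega u_\xi\,\partial_nY_{in'}\approx-\frac{t_ir}{p\delta_i}\,\ell_{in'}\big((\partial_nv_i)(z_i)\big)
=-\frac{t_ir\kappa_i}{p\delta_i}\big(4\cdot\one_{n=n'}+o(1)\big).
\]
The factor $t_ir\kappa_i/(p\delta_i)$ is at least $p^{-C}$. Hence the matrix of the linear system for $\lambda$ is invertible.
\end{proof}

\begin{proposition}\label{energy}
Uniformly for $\xi\in\cO_p$,
\begin{equation}\label{F}
F_p(\xi)=\frac{e\,p^{-2/p}}{2p^2}\big(\Phi_p(\xi)+O(1)\big),\qquad
\Phi_p(\xi)=\sum_{i=0}^mc_ia(\xi_i)\big(p+4\log D_i(\xi)\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{close} and \eqref{Ulocal}, the function $p\,aK(u_\xi)_+^{p+1}$ differs from $\sum_ia(\xi_i)t_i^2[f_iw_i]_i$ by a term with negligible $L^1$ norm. Since $w_i=1+v_i/p$ and $\int f_i|v_i|\le C$, we have
\[
\int_\Omega[f_iw_i]_i=\theta_i\beta_iM+O(1/p)=c_i+O(1/p).
\]
Thus
\begin{equation}\label{mass}
p\int_{B_i}aK(u_\xi)_+^{p+1}=c_ia(\xi_i)t_i^2+O(1/p),\qquad p\int_{\Omega_0}aK(u_\xi)_+^{p+1}\approx0.
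\end{equation}
By \eqref{lagrange} and $\ell(u_\xi)=0$, we have $J'(u_\xi)u_\xi=0$. Therefore
\[
F_p(\xi)=\Big(\frac12-\frac1{p+1}\Big)\int_\Omega aK(u_\xi)_+^{p+1}=\frac1{2p}\sum_{i=0}^mc_ia(\xi_i)t_i^2+O(p^{-2}).
\]
It remains to insert the expansion of $t_i^2$ from \eqref{mut}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Decrease $d$ so that $0$ is the only maximum point of $a$ on $\oo\cap\overline{B(0,d)}$.

\smallskip
\noindent\textbf{Step 1: comparison configurations.}
Let $\xi_1,\dots,\xi_m$ be any points of $\oo\cap B(0,d/2)$, not necessarily distinct, with $\xi_i\in\po$ for $i>l$. Put $\xi'_0=0$ and
\[
\xi_i'=\xi_i+\frac1p(n_i,1)\quad(1\le i\le l),\qquad\xi_i'=\xi_i+\frac1p(n_i,0)\quad(l<i\le m).
\]
Here $n_i\in\{0,\dots,2m\}$ is chosen successively so that the first coordinates of $\xi_0',\dots,\xi_m'$ differ pairwise by at least $1/p$. This is possible because each earlier point excludes at most two values of $n_i$. Then $|\xi_i'-\xi_i|\le C/p$, and the entries of $S(\xi')$ are at mutual distance at least $1/p$. In particular $\xi'\in\cO_p$.

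\smallskip
\noindent\textbf{Step 2: a maximizer of $F_p$ is an interior point.}
Let $\xi$ maximize $F_p$ over $\cO_p$. By \eqref{F},
\begin{equation}\label{compare}
\Phi_p(\xi)\ge\Phi_p(\xi')-C\qquad\text{for all }\xi'\in\cO_p.
\end{equation}
First let $\xi'$ be the configuration that Step 1 produces from $(0,\dots,0)$. Since $a$ is Lipschitz and $D_i\le1$, we get
\[
p\sum_ic_ia(\xi_i)\ge\Phi_p(\xi)\ge p\sum_ic_ia(0)-C\log p.
\]
Hence $a(\xi_i)\to a(0)$, and so $\xi_i\to0$ for every $i$.

Next let $\xi'$ be the configuration that Step 1 produces from $\xi$ itself. As $a(\xi_i')-a(\xi_i)=O(1/p)$, inequality \eqref{compare} gives
\begin{equation}\label{ratios}
\sum_{i=0}^mc_ia(\xi_i)\log\frac{D_i(\xi)}{D_i(\xi')}\ge-C.
\end{equation}
Let $s$ be the distance between two entries of $S(\xi)$, and let $s'$ be the corresponding distance in $S(\xi')$. Then $s'\ge1/p$ and $s\le s'+C/p\le Cs'$. The left side of \eqref{ratios} is a linear combination of the numbers $\log(s/s')$, each of which is bounded above. By reflection symmetry, every distance $s$ is a factor of some $D_i$, so each of these numbers occurs with a coefficient between $1/C$ and $C$. Hence each of them is also bounded below, and
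\[
s\ge\frac1{Cp}>p^{-2}.
\]
This proves the separation estimates of both theorems, and it shows that $\xi$ is an interior point of $\cO_p$.

By Proposition \ref{natural}, $u_p:=u_\xi$ satisfies $u_p=\cG(K(u_p)_+^p)$. Since $u_p\not\equiv0$ and $G>0$, it is a positive solution of \eqref{flat}. It belongs to $W^{2,\sigma}(\Omega)$ and is smooth on $\oo\setminus\{0\}$.

\smallskip
\noindent\textbf{Step 3: the shape of the solution.}
We have $t_i\to\sqrt e$, $w_i\le w_i(0)=1$ and $\xi_i\to0$. Thus \eqref{heights} follows from \eqref{Ulocal} and \eqref{close}. By \eqref{mass},
\[
p\,aKu_p^{p+1}\rightharpoonup e\,a(0)\Big(\sum_{i=0}^mc_i\Big)\delta_q.
\]
The sum is $8\pi(m+1+\alpha)$ if $q\in\Omega$, and $4\pi(m+l+1+\alpha)$ if $q\in\po$.

Let $P_j$ denote the square bracket with index $j$ in \eqref{expansion}; it is $O(p)$ on $\oo$. Lemma \ref{profile} gives $v(s)=-\frac M2\log(1+s^2)+O(1)$ for $s\ge0$. Hence the $j$-th parenthesis in \eqref{Uglobal} equals $\frac M4P_j+O(1)=P_j+O(1)$. By \eqref{t} and $k_j\asymp\varrho_j$,
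\[
\frac{t_j}p=\frac{1+O(1/p)}{\gamma(\varrho_j\mu_j^2)^{1/(p-1)}}.
\]
This proves \eqref{expansion}. The bounds for $\mu_j$ are in \eqref{mut}.

Finally we return to the original coordinates. The map $\Psi$ is bi-Lipschitz, and it preserves $G$ and the measure $aKu_p^{p+1}dx$. It changes $\varrho_j$ by a bounded factor, and it changes
\[
P_j=c_jG(x,\xi_j)-2\log\big(1+\varepsilon^2\mu_j^2|x-\xi_j|^{-2\beta_j}\big)
\]
by $O(1)$. All the conclusions therefore carry over.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $m=0$ the set $I$ is empty, so Proposition \ref{solve} already gives a solution of $u=\cG(Ku_+^p)$, which is positive as above. Since $D_0=1$, we have $\mu_0\asymp1$ by \eqref{mut}. Step 3 applies without change.
\end{proof}

\appendix

\section{The Green's function and the limiting kernel}

\begin{lemma}\label{green}
The function $R=G-\Lambda$ in \eqref{GLR} is H\"older continuous of exponent $1/3$ on $\{(x,x')\in\oo\times\oo:|x'|\le2d\}$.
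\end{lemma}

\begin{proof}
Let $\chi$ be a smooth radial function, equal to $1$ on $B(0,3d)$ and supported in $B(0,4d)$. Then $\chi\Lambda(\cdot,x')$ satisfies the Neumann condition, and $L(\chi\Lambda(\cdot,x'))=\delta_{x'}+E_{x'}$, where
\[
E_{x'}=\chi\,(b\Lambda-\nabla\log a\cdot\nabla\Lambda)-2\nabla\chi\cdot\nabla\Lambda-\Lambda\,\Delta_a\chi.
\]
For $x'\in\po$ both statements are understood in the weak sense, with $\Lambda=-\frac1\pi\log|x-x'|$. Hence $R(\cdot,x')=(\chi-1)\Lambda(\cdot,x')-\cG E_{x'}$, and the first term is smooth in both variables. We have
\[
\big|\nabla\log|x-x'|-\nabla\log|x-x''|\big|=\frac{|x'-x''|}{|x-x'|\,|x-x''|}.
\]
By scaling, the norm of this function in $L^{3/2}(\R^2)$ is $C|x'-x''|^{1/3}$. Moreover $x'\mapsto\log|\cdot-x'|$ is Lipschitz with values in $L^{3/2}(\Omega)$. So $x'\mapsto E_{x'}$ is $\frac13$-H\"older with values in $L^{3/2}(\Omega)$. The lemma follows, since $\cG$ maps $L^{3/2}$ boundedly into $W^{2,3/2}\subset C^{2/3}(\oo)$.
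\end{proof}

The next lemma is classical \cite{BP,E}; we include its proof. It is the only place where we use that $\alpha$ is not an integer.

\begin{lemma}\label{kernel}
Let $\beta>0$, and let $\psi\in C(\R^2)$ tend to zero at infinity and solve
\[
\Delta\psi+\frac{8\beta^2|y|^{2\beta-2}}{(1+|y|^{2\beta})^2}\psi=0\qquad\text{in }\R^2\setminus\{0\}.
\]
If $\beta$ is not an integer, then $\psi=0$. If $\beta=1$, then $\psi=\mathbf b\cdot y/(1+|y|^2)$ for some $\mathbf b\in\R^2$.
\end{lemma}

\begin{proof}
In the variable $t=\beta\log|y|$, the $n$-th angular Fourier coefficient of $\psi$ solves
\[
\varphi''+2\sech^2t\,\varphi=\varkappa^2\varphi,\qquad\varkappa=|n|/\beta.
\]
One solution is $e^{\varkappa t}(\varkappa-\tanh t)$. By reduction of order, every solution independent of it is unbounded as $t\to-\infty$. So the coefficient is a multiple of this solution. That solution tends to zero as $t\to+\infty$ only if $\varkappa=1$, in which case it equals $\sech t$.
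\end{proof}

\section{The radial profile}

\begin{proof}[Proof of Lemma \ref{profile}]
By \eqref{ode}, the function $-sv'$ is nonnegative and nondecreasing. Hence $v\le0$, $w_+^p\le1$ and $-sv'\le4s^2$; in particular the solution is global. The right side of $-\Delta v=8w_+^p$ is thus locally uniformly Lipschitz in $\R^2$, and Schauder estimates give compactness in $C^2_{\rm loc}$. Any limit is the regular radial solution of $-\Delta v=8e^v$ with $v(0)=0$, namely $-2\log(1+s^2)$.

At $s=3$ the value of $-sv'$ tends to $18/5$. By monotonicity, $-sv'\ge7/2$ for $s\ge3$ and $p$ large, so $v\le C-\frac72\log(1+s)$. For $p\ge14$ this gives
\[
(w+2/p)_+^{p-2}\le e^{(p-2)(v+2)/p}\le C(1+s)^{-3},
\]
which is \eqref{decay}. Put $M=8\int_0^\infty w_+^p\,s\,ds$, so that $7/2\le M\le C$. Then $M+sv'(s)=8\int_s^\infty w_+^p(t)\,t\,dt=O(1/s)$. Integrating from $s=1$, we obtain \eqref{far} with $A=O(1)$.

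Finally, multiply \eqref{ode} by $sv'$ and integrate by parts. Since $|v|\le C\log(2+s)$, we find
\[
\frac{M^2}2=\frac{16p}{p+1}\int_0^\infty w_+^{p+1}s\,ds
=\frac{2p}{p+1}\Big(M+\frac8p\int_0^\infty v\,w_+^p\,s\,ds\Big)=2M+O\Big(\frac1p\Big).
\]
Therefore $M=4+O(1/p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} O. Agudelo and A. Pistoia, \emph{Boundary concentration phenomena for the higher-dimensional Keller--Segel system}, arXiv:1603.06445.

\bibitem{ABH} M. Ahmedou, T. Bartsch and Z. Hu, \emph{Blow-up solutions for the steady state of the Keller--Segel system on Riemann surfaces}, arXiv:2409.00519.

\bibitem{BP} S. Baraket and F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. Partial Differential Equations \textbf{6} (1998).

\bibitem{CLW} D. Cao, Z. Liu and J. Wei, \emph{Regularization of point vortices for the Euler equation in dimension two}, arXiv:1208.3002.

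\bibitem{DKM} M. del Pino, M. Kowalczyk and M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations \textbf{24} (2005).

\bibitem{E} P. Esposito, \emph{Blowup solutions for a Liouville equation with singular data}, SIAM J. Math. Anal. \textbf{36} (2005).

\bibitem{EGP} P. Esposito, M. Grossi and A. Pistoia, \emph{On the existence of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005).

\bibitem{EMP} P. Esposito, M. Musso and A. Pistoia, \emph{Concentrating solutions for a planar elliptic problem involving nonlinearities with large exponent}, J. Differential Equations \textbf{227} (2006).

\bibitem{EPW} P. Esposito, A. Pistoia and J. Wei, \emph{Concentrating solutions for the H\'enon equation in $\R^2$}, J. Anal. Math. \textbf{100} (2006).

\bibitem{GP} Q. Guo and Y. Pu, \emph{Concentration of positive solutions to the planar Lane--Emden system with two large exponents}, arXiv:2612.03324.

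\bibitem{LNT} C.-S. Lin, W.-M. Ni and I. Takagi, \emph{Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations \textbf{72} (1988).

\bibitem{MW} M. Musso and J. Wei, \emph{Stationary solutions to a Keller--Segel chemotaxis system}, Asymptot. Anal. \textbf{49} (2006).

\bibitem{P} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{WYZ} J. Wei, D. Ye and F. Zhou, \emph{Bubbling solutions for an anisotropic Emden--Fowler equation}, Calc. Var. Partial Differential Equations \textbf{28} (2007).

\bibitem{Z1} Y. Zhang, \emph{Boundary separated and clustered layer positive solutions for an elliptic Neumann problem with large exponent}, arXiv:1904.02936.

\bibitem{Z2} Y. Zhang, \emph{Concentrating solutions for an anisotropic planar elliptic Neumann problem with Hardy--H\'enon weight and large exponent}, arXiv:2003.04718.

\end{thebibliography}

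\end{document}
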